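\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{propA}[thmA]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title{Every exotic $\R^4$ is a leaf in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an open manifold of dimension at least three which embeds properly in euclidean space with trivial normal bundle of rank $q\ge2$ is diffeomorphic to a leaf of a codimension $q$ foliation of a closed manifold. The foliation has smooth leaves and a continuous tangent plane field. In particular, all contractible open manifolds are leaves in codimension two. Every closed $6$-manifold with a smooth codimension two foliation has a foliation of this kind in which all the smoothings of $\R^4$ occur as leaves. Every smoothing of a finitely punctured closed $4$-manifold is a leaf in some closed $6$-manifold. Hence a conjecture of Meni\~no Cot\'on and Schweitzer fails already in codimension two.
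\end{abstract}

\maketitle

\section*{Introduction}

There are uncountably many smooth structures on $\R^4$, and the ends of many of them have no periodicity. A leaf of a foliation of a compact manifold, on the other hand, is assembled from the plaques of finitely many charts. It has therefore long been suspected that such exotica cannot be leaves. C.~Meni\~no Cot\'on and P.~Schweitzer \cite{MS1} confirmed this for $C^2$ foliations of codimension one and a large class $\mathcal Y$ of smoothings of punctured closed $4$-manifolds. They conjectured \cite[Section 3]{MS1} that an isolated end of the type they call \emph{Taubes like} prevents a $4$-manifold from being a leaf of any $C^{1,0}$ foliation of a compact manifold, whatever the codimension. We show that one more transverse dimension removes the obstruction completely.

We state the results first. A foliation is $C^{1,0}$ if its leaves are $C^1$ and tangent to a continuous plane field. The leaves of all our foliations will in fact be $C^\infty$. A leaf is \emph{proper} if it is embedded. An \emph{open} manifold is a connected non-compact smooth manifold without boundary.

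\begin{thmA}\label{t:main}
Let $n\ge3$ and $q\ge2$. There is a closed $(n+q)$-manifold $Z$, a torus bundle over the circle, with the following property. Every open $n$-manifold which has a proper embedding in $\R^{n+q}$ with trivial normal bundle is diffeomorphic to a proper leaf of a codimension $q$ $C^{1,0}$ foliation of $Z$.
\end{thmA}

Nothing is assumed about the ends, and no codimension is lost in passing from $\R^{n+q}$ to a compact manifold. When $q=2$ the normal bundle is trivial as soon as the manifold is orientable, because its Euler class comes from $H^2(\R^{n+2})=0$. If $L$ is a contractible open $n$-manifold, then $L\times\R^2$ is diffeomorphic to $\R^{n+2}$ by Stallings' theorem \cite{Stallings}. Thus \emph{every contractible open manifold is a leaf in codimension two}. In dimension four much more is true.

\begin{thmA}\label{t:R4}
Let $M$ be a closed $6$-manifold which admits a $C^\infty$ foliation of codimension two. Then $M$ admits a codimension two $C^{1,0}$ foliation such that every smooth manifold homeomorphic to $\R^4$ is diffeomorphic to one of its proper leaves.
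\end{thmA}

For example, a single foliation of $S^3\times S^3$ contains all the exotic $\R^4$'s, large and small. The next theorem covers the whole class $\mathcal Y$, including its members which are not spin.

\begin{thmA}\label{t:Y}
Let $L$ be an open $4$-manifold which is homeomorphic to the interior of a compact topological manifold with orientable boundary. Then $L$ is diffeomorphic to a proper leaf of a codimension two $C^{1,0}$ foliation of a closed $6$-manifold.
\end{thmA}

The step common to the three proofs is the following compactification result. No bound is imposed on the foliation as $t\to+\infty$.

\begin{propA}\label{p:main}
Let $\GG$ be a $C^\infty$ codimension $q$ foliation of $\R^n\times\R^{q-1}\times\R$, with coordinates $(x,s,t)$. Suppose that $\GG$ is transverse to the planes $\{x=\mathrm{const}\}$ and is given by $ds=dt=0$ where $t\le0$ or $|(x,s)|\ge2$. Then the manifold $Z$ of Theorem~\ref{t:main} has a codimension $q$ $C^{1,0}$ foliation $\FF$ such that every leaf of $\GG$ which is a closed subset of $\R^{n+q}$ contained in $\{t>0,\ |(x,s)|<2\}$ is diffeomorphic to a proper leaf of $\FF$.
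\end{propA}

Let us place these results among the earlier ones. The question of which manifolds are leaves in compact manifolds is due to J.~Sondow \cite{Sondow}. J.~Cantwell and L.~Conlon \cite{CC} realized all open surfaces in codimension one. In higher dimensions there are codimension one non-leaves, found by \'E.~Ghys \cite{Ghys1} and by T.~Inaba, T.~Nishimori, M.~Takamura and N.~Tsuchiya \cite{INTT}; further examples are in \cite{AH,MS1,MS2}. Every manifold is a leaf of a compact foliated space \cite{AB}, but that space need not be a manifold. The problem in codimension two is recorded as open in \cite{Schweitzer}. The closest constructions are those of Ghys \cite{Ghys2} and Meni\~no Cot\'on \cite{Menino}, who realized in codimension two certain non-periodic chains built from finitely many compact blocks. The manifolds of Theorem~\ref{t:main} need not have such a description. For instance, Ghys' $3$-dimensional non-leaves are infinite connected sums of lens spaces. They embed properly in $\R^5$, since closed orientable $3$-manifolds do \cite{Hirsch}. So they are proper leaves in codimension two, and for them this codimension cannot be lowered.

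The idea of the proof can be seen in the upper half-space model of hyperbolic space. Let $L\subset\R^n$ be any bounded domain, and take the graph of a positive function on $L$ which tends to zero very flatly at the frontier. This graph is complete, and near infinity it looks like a horosphere, however complicated $L$ may be. We reproduce this picture in a compact manifold by means of Smale's DA construction \cite{Smale}. Hyperbolic dynamics and Thurston's existence theorem \cite{Thurston} were already combined in \cite{Ghys2}; here the dynamics serves to flatten the leaf and carries no information about its topology. To pass from domains to other manifolds we use Gromov's theorem on directed embeddings \cite{Gromov}. Leaves of foliations of euclidean space, without our transversality condition, were studied by G.~Hector and D.~Peralta-Salas \cite{HP}. The freedom in the choice of $M$ in Theorem~\ref{t:R4} comes from the fibered knots of S.~Cappell and J.~Shaneson \cite{CS}.

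The contents are as follows.
\begin{itemize}
\item In the first section we realize the manifolds in question as closed leaves of foliations of $\R^{n+q}$ of the kind required in Proposition~\ref{p:main}.
\item In the second section we prove Proposition~\ref{p:main} and deduce the three theorems.
\item The third section discusses the limits of the method and what remains open.
\end{itemize}

\section{Closed leaves in euclidean space}\label{s:euclid}

Everything in this section is of class $C^\infty$, and $n\ge3$, $q\ge2$.

\begin{notation}
Let $E=\R^n\times\R^{q-1}\times\R$, with coordinates $(x,s,t)$, and write $y=(x,s)$. The \emph{fibers} of $E$ are the planes $\{x=\mathrm{const}\}$. Put
$$Q=\{|y|<1\}\subset\R^{n+q-1},\qquad T_0=\{t\le0\}\cup\{|y|\ge2\}\subset E.$$
A subset of $E$ is a \emph{lower set} if together with $(y,t)$ it contains all the points $(y,t')$ with $t'<t$.
\end{notation}

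\begin{defn}
A foliation of $E$ is \emph{admissible} if it satisfies the hypotheses of Proposition~\ref{p:main}. A leaf is \emph{confined} if it is closed in $E$ and disjoint from $T_0$. A map from an open subset of $E$ to $\R^q$ is \emph{regular} if its restriction to each fiber is a local diffeomorphism. An immersion $j$ of an $n$-manifold in $Q$ is \emph{directed} if $x\circ j$ is a local diffeomorphism.
\end{defn}

A regular map $E\to\R^q$ which equals $(s,t)$ on $T_0$ defines an admissible foliation. The next lemma allows us to discard the part of $E$ where such a map has not been defined.

\begin{lemma}\label{l:stretch}
Let $T\supset T_0$ be a closed lower set and $\Omega\supset T$ an open set. There is an open embedding $\sigma:E\to\Omega$ which preserves $y$ and is the identity on $T$. If $\Omega$ is a lower set, $\sigma$ can be chosen onto.
\end{lemma}

\begin{proof}
Take $\rho:E\to[0,1]$ equal to $1$ on $T$ and positive exactly on $\Omega$. Let $\sigma(y,t)$ be the position at time $t$ of the point $(y,0)$ under the flow of $\rho\,\partial_t$. The orbit of $(y,0)$ is the component of $\Omega\cap(\{y\}\times\R)$ containing it, and all the assertions follow.
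\end{proof}

If $F$ is regular on $\Omega$, then $F\circ\sigma$ is regular on $E$. We shall use two instances of the $h$-principle.

\begin{thm}[Gromov \cite{Gromov}; see {\cite[Sections 4.4 and 4.5]{EM}} and \cite{RS}]\label{t:Gromov}
Let $V$ be an $n$-manifold and $V_0\subset V$. Assume that $V$ is open and $V_0$ is empty, or that $V$ is compact and is obtained from the compact $n$-manifold $V_0$ by attaching handles of index less than $n$. Let $j:V\to Q$ be an embedding, and let $G_\tau$, $0\le\tau\le1$, be a homotopy of $n$-plane fields along $j$ which starts at $dj(TV)$ and is stationary near $V_0$. Then there are an embedding $\kappa:V\to V$ isotopic to the identity and an isotopy of embeddings $j_\tau:V\to Q$ with $j_0=j\circ\kappa$, both isotopies being stationary near $V_0$, such that $dj_\tau(TV)$ is arbitrarily close to $G_\tau\circ\kappa$.
\end{thm}

\begin{cor}\label{c:direct}
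Let $V,V_0,j$ be as above. Suppose that $j$ has a normal framing which near $V_0$ is the constant frame $\partial_s=(\partial_{s_1},\dots,\partial_{s_{q-1}})$. Then $j$ is isotopic to a directed embedding by an isotopy which carries the given framing to $\partial_s$ up to homotopy. The isotopy and the homotopy are stationary near $V_0$.
\end{cor}

\begin{proof}
The manifold of $(q-1)$-frames in $\R^{n+q-1}$ is $(n-1)$-connected, and up to homotopy $(V,V_0)$ has only cells of dimension less than $n$. So the frame field is homotopic to $\partial_s$ relative to a neighborhood of $V_0$. Cover this homotopy by a homotopy $G_\tau$ of complementary $n$-planes and apply Theorem~\ref{t:Gromov}. The frames remain transverse to $j_\tau$ for all $\tau$.
\end{proof}

The second instance is the parametric and relative $h$-principle for immersed arcs. It holds because the condition $\gamma'\ne0$ is open and ample when $q\ge2$.

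\begin{thm}[Smale, Gromov; see {\cite[Chapter 17]{EM}}]\label{t:arcs}
Let $\gamma_p:[a,b]\to\R^q$ be a family of immersions parametrized by a compact manifold $V$, and let $v:V\to\R^q$ vanish near a closed set $V_0$. There is a family of immersions $\tilde\gamma_p$ which equals $\gamma_p$ for $t$ near $a$ and for $p$ near $V_0$, and equals $\gamma_p+v(p)$ for $t$ near $b$. Moreover $\tilde\gamma'$ is homotopic to $\gamma'$ through nowhere vanishing families, relative to these three regions.
\end{thm}

We treat hypersurfaces first. This case is short, and it is all that Theorems~\ref{t:R4} and~\ref{t:Y} require.

\begin{prop}\label{p:hyper}
Let $q=2$ and let $L$ be an open $n$-manifold such that $L\times\R$ embeds in $\R^{n+1}$. There is an admissible foliation, defined by a regular map, such that every non-empty connected open subset of $L$ is diffeomorphic to a confined leaf.
\end{prop}

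\begin{proof}
By Corollary~\ref{c:direct} there is a directed embedding $j:L\to Q$. For a small positive function $\epsilon$ on $L$, the map $(p,w)\mapsto j(p)+(0,w\epsilon(p))$ identifies $L\times(-1,1)$ with an open subset of $Q$. On this subset $\partial w/\partial s>0$.

We now use the classical universal open set. Let $\{O_i\}_{i\in\N}$ be a basis of open sets of $L$ and embed the Cantor set $\{0,1\}^\N$ in $(-1,1)$. Choose open sets $J_i\subset(-1,1)$ which meet the Cantor set exactly in $\{c\mid c_i=1\}$, and put $U=\bigcup_iO_i\times J_i\subset Q$. For $c$ in the Cantor set, the slice $U_c=U\cap\{w=c\}$ is $\bigcup_{c_i=1}O_i$. So every open subset of $L$ is a slice.

Consider the open lower set
$$\Omega=\{t<1\}\cup\{|y|>1\}\cup(U\times\R).$$
Let $\chi:\R\to[0,1]$ be $0$ for $t\le1$ and $1$ for $t\ge2$. Define $F:\Omega\to\R^2$ to be $(s,t)$ on the first two sets and
$$F=\big((1-\chi(t))s+\chi(t)w,\ t\big)\quad\text{on }U\times\R.$$
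The Jacobian matrix with respect to $(s,t)$ is triangular with positive diagonal, so $F$ is regular. The set $U_c\times\{3\}$ is closed in $\Omega$ and $F$ is constant on it, so its components are leaves of the foliation defined by $F$. Pull this foliation back by the diffeomorphism $E\to\Omega$ of Lemma~\ref{l:stretch}, with $T=T_0$.
\end{proof}

\begin{prop}\label{p:general}
Every open $n$-manifold $L$ which has a proper embedding in $\R^{n+q}$ with trivial normal bundle is diffeomorphic to a confined leaf of an admissible foliation.
\end{prop}

\begin{proof}
Choose an origin outside $L$ such that the distance to it is a Morse function on $L$. Since $q\ge2$, some ray from the origin misses $L$. Using polar coordinates on the complement of this ray, we regard $L$ as a closed submanifold of $Q\times\R$ on which $h=t|_L$ is a positive proper Morse function. We shall first realize a punctured copy of $L$, and recover $L$ in the last step.

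\smallskip
\emph{Step 1: removing the maxima.} Let $S$ be the closed discrete set of local maxima of $h$. From each $p\in S$ draw a curve which is a graph over the interval $[h(p),\infty)$ of the $t$-axis and is vertical near $p$. By general position these curves are disjoint and meet $L$ only at their initial points. They form a locally finite family because $h$ is proper. In suitable coordinates $(x',s',t)$ along such a curve, the curve is $\{x'=0,s'=0\}$ and $L$ is $\{s'=0,\ t=h(p)-|x'|^2\}$ near $p$. Near $x'=0$, replace $h(p)-|x'|^2$ by a function of $|x'|$ which has negative derivative and tends to $+\infty$ at $0$, keeping its graph close to the curve. We obtain an embedding of $L^\circ=L\setminus S$ with trivial normal bundle. Its height function, still called $h$, is a positive proper Morse function without local maxima.

\smallskip
\emph{Step 2: projecting to $Q$.} Let $\nu_1,\dots,\nu_q$ be a normal framing. As $q\ge2$, we may rotate it near the critical points of $h$ so that $dt(\nu_q)>0$ at these points. If $C$ is a sufficiently large function on $L^\circ$, the field $\nu_q+C\nabla h$ is nowhere tangent to $L^\circ$ and $dt$ is positive on it. Normalize it and extend it to a field $\eta$ on $Q\times\R$ with $dt(\eta)=1$, equal to $\partial_t$ outside a closed neighborhood of $L^\circ$ on which $t$ is proper. The flow of $\eta$ is complete and gives a diffeomorphism of $Q\times\R$ which preserves $t$ and takes $\eta$ to $\partial_t$.

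After this change the embedding has the form $(j,h)$, where $j:L^\circ\to Q$ is an immersion with trivial normal bundle. Since $j$ is injective on each compact level set of $h$, it is injective near it. So we can reparametrize $t$ in such a way that $h>1$, the integers are regular values of $h$, and
\begin{equation}\label{e:slab}
j\text{ is an embedding on }h^{-1}[k-1,k+1]\text{ for every }k\in\Z.
\end{equation}
Conversely, $(j,h)$ is a proper embedding for any immersion $j$ satisfying \eqref{e:slab}.

\smallskip
\emph{Step 3: making $j$ directed.} Suppose that $j$ satisfies \eqref{e:slab} and has a normal framing which equals $\partial_s$ near $\{h\le k\}$. This holds for $k=1$. Since $h$ has no local maxima, Corollary~\ref{c:direct} applies to $V=h^{-1}[k-1,k+1]$ and $V_0=h^{-1}[k-1,k]$. By isotopy extension there is a compactly supported diffeomorphism $\Phi$ of $Q$ such that $\Phi\circ j$ is directed on $V$ and equals $j$ on $V_0$. Replace $j$ by $\Phi\circ j$ on $\{h\ge k-1\}$, and leave it unchanged on $\{h\le k\}$.

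On each set $h^{-1}[i-1,i+1]$ the new map is either $j$ or $\Phi\circ j$, so \eqref{e:slab} is preserved. By the statement about framings in Corollary~\ref{c:direct}, the new map has a normal framing equal to $\partial_s$ near $\{h\le k+1\}$. The process is eventually stationary on each compact set, and yields a directed immersion $j$ satisfying \eqref{e:slab}. These conditions are open in the strong $C^1$ topology, so we may also assume that $j$ is self-transverse. From now on we identify $L^\circ$ with its image under $(j,h)$.

\smallskip
\emph{Step 4: a regular map vanishing on $L^\circ$.} We construct regular maps $F_k:E\to\R^q$, $k\ge1$, such that $F_k=(s,t)$ on $T_0$, $F_k=0$ on $L^\circ\cap\{t\le k\}$, and $F_{k+1}=F_k$ on $\{t\le k-1\}$. Take $F_1=(s,t)$, and suppose that $F_k$ is given.

Let $V$ be a compact manifold neighborhood of $h^{-1}[k-1,k+1]$ on which $j$ is an embedding. As $j$ is directed, $(p,w)\mapsto j(p)+(0,w)$, with $w\in\R^{q-1}$ small, gives coordinates near $j(\intr V)$. In the coordinates $(p,w,t)$ the fibers are locally the sets $\{p=\mathrm{const}\}$. Put
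$$\gamma_p(t)=F_k(p,0,t),\qquad A_p(t)=\partial_wF_k(p,0,t),\qquad v(p)=-\gamma_p(h(p)).$$
The matrix $(A_p,\gamma_p')$ is invertible, and $v(p)=0$ when $h(p)\le k$. Apply Theorem~\ref{t:arcs} on the interval $[k-1,k-\frac12]$, with $V_0=V\cap\{h\le k-\frac12\}$. Extend $\tilde\gamma_p$ by $\gamma_p$ below this interval and by $\gamma_p+v(p)$ above it. Then $\tilde\gamma_p(h(p))=0$ for every $p\in V$. Lifting the homotopy from $\gamma'$ to $\tilde\gamma'$, we get matrices $\tilde A_p(t)$, equal to $A_p(t)$ near $\{t\le k-1\}$, such that $(\tilde A_p,\tilde\gamma_p')$ is invertible. The map
$$\tilde F(p,w,t)=F_k(p,w,t)+\tilde\gamma_p(t)-\gamma_p(t)+\big(\tilde A_p(t)-A_p(t)\big)w$$
equals $F_k$ near $\{t\le k-1\}$, and it is regular near the closed lower set
$$\Gamma=\{(j(p),t)\mid k-1\le h(p)\le k+1,\ t\le h(p)\}.$$
Thus $\tilde F$ near $\Gamma$ and $F_k$ near $T_0\cup\{t\le k-1\}$ define a regular map on a neighborhood of $T=T_0\cup\{t\le k-1\}\cup\Gamma$. It vanishes on $L^\circ\cap\{t\le k+1\}$, which is contained in $T$. Let $F_{k+1}$ be its composition with the embedding $\sigma$ of Lemma~\ref{l:stretch}.

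The limit $F$ of the $F_k$ defines an admissible foliation having $L^\circ$ as a confined leaf.

\smallskip
\emph{Step 5: recovering $L$.} We use the standard fact that removing a locally finite family of disjoint properly embedded closed rays does not change the diffeomorphism type of a manifold. Say that $p'\in L^\circ$ is \emph{above} $p$ if $j(p')=j(p)$ and $h(p')>h(p)$. By \eqref{e:slab}, this implies $h(p')>h(p)+1$. Since $j$ is self-transverse, its double locus has positive codimension. Hence the points above a generic properly embedded $1$-manifold form a set which is finite in each $\{h\le c\}$.

Join the points of $S$ to infinity in $L$ by a generic locally finite family of disjoint proper rays, and let $C_0$ be the trace of these rays in $L^\circ$. Then $L^\circ\setminus C_0\cong L$. Suppose that $C_0,\dots,C_i$ have been defined. From each point $p'$ which is above a point of $C_i$ and does not belong to $C_0\cup\dots\cup C_i$, draw a generic proper ray in $L^\circ$ on which $h>h(p')-\frac12$. This is possible because $h$ has no local maxima, so that no component of a set $\{h>c\}$ is relatively compact. As $n\ge3$, the new rays can be taken disjoint from each other and from the earlier ones. Let $C_{i+1}$ be their union. Each $C_i$ is a locally finite family and $h>i/2$ on $C_i$. So $C=\bigcup_iC_i$ is closed and locally finite, and $L^\circ\setminus C\cong L^\circ\setminus C_0\cong L$.

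Every point above a point of $C$ belongs to $C$. Therefore the closed set
$$\Sigma=\{(j(p),t)\mid p\in C,\ t\ge h(p)\}$$
meets $L^\circ$ exactly in $C$. Its complement $\Omega$ is an open lower set containing $T_0$. If $\sigma:E\to\Omega$ is the diffeomorphism of Lemma~\ref{l:stretch}, then $\sigma^{-1}(L^\circ\setminus C)\cong L$ is a confined leaf of the admissible foliation defined by $F\circ\sigma$.
\end{proof}

\section{Open manifolds and foliations of closed manifolds}\label{s:closed}

\subsection{The Ambient Flow}\label{ss:flow}

Let $f$ be a monic integer polynomial of degree $n+1$ whose roots have product $1$, with one root in $(1,\infty)$ and the others in the open unit disk. By Rouch\'e's theorem we may take $f(z)=z^{n+1}-3z^n+(-1)^{n+1}$. For $n=4$ we shall make another choice in \S\ref{ss:R4}. The inverse $A$ of the companion matrix of $f$ is an Anosov automorphism of the torus $\T^{n+1}$. Let $Z_0$ be its mapping torus and put
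$$Z=Z_0\times\T^{q-2}.$$

Let $\theta:Z\to\R/\Z$ be the projection and $X_0$ the suspension vector field. Its unstable bundle $E^u$ has rank $n$. Its stable bundle $E^s$ is an oriented line bundle, and we give $E^s$ a norm, constant on the fibers of $\theta$, which the flow contracts at a constant rate $a>0$. Let $\NN$ be the smooth $q$-dimensional foliation tangent to $E^s$, to $X_0$ and to the factor $\T^{q-2}$. The linear holonomy of $\NN$ along a path depends only on the variation of $\theta$. Hence there are $c,\alpha>0$ such that it expands all vectors by at least $ce^{\alpha\tau}$ when this variation is $\tau\ge0$. Fix $0<\varepsilon<\alpha$.

We now perform the DA modification. Let $O$ be the product of $\T^{q-2}$ with the closed orbit through $0\in\T^{n+1}$. The affine structure of the tori gives normal coordinates $(u,\ell)$ near $O$, where $u\in E^u$ and $\ell$ is the signed length of the $E^s$ component. Thus $X_0\ell=-a\ell$. Let $\psi(u)$ and $\chi(\ell)$ be bump functions with small supports and values in $[0,1]$, equal to $1$ near $0$, and such that $\ell\chi'(\ell)\le0$. Put
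$$X=X_0+(a+\varepsilon)\,\psi(u)\chi(\ell)\,\ell\,\partial_\ell,$$
and let $\varphi_\tau$ be the flow of $X$. The field $X$ is tangent to $\NN$ and $d\theta(X)=1$. Its flow preserves $E^s$, with infinitesimal rate of expansion
$$-a+(a+\varepsilon)\psi\cdot(\chi+\ell\chi')\le\varepsilon.$$
It also preserves $X$ and the coordinate fields of $\T^{q-2}$. Consequently, for $\tau\ge0$,
\begin{equation}\label{e:rates}
\|D\varphi_\tau|_{T\NN}\|\le Ce^{\varepsilon\tau},\qquad |D\varphi_\tau v|\ge ce^{\alpha\tau}|v|\quad\text{for }v\in TZ/T\NN.
\end{equation}
Here and below $c$ and $C$ denote positive constants whose values may change.

\begin{thm}[Strong unstable foliation \cite{BP,HPS}]\label{t:HPS}
Let $\varphi_\tau$ be a $C^\infty$ flow on a closed manifold which preserves a subbundle $T\NN$ and satisfies \eqref{e:rates} with $\alpha>\varepsilon>0$. Then $T\NN$ has a unique continuous invariant complement $E^{uu}$. It is tangent to an invariant $C^{1,0}$ foliation $\FF_0$ with $C^\infty$ leaves, and every $C^1$ curve tangent to $E^{uu}$ is a curve in a leaf. Points of the same leaf have asymptotic backward orbits.
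\end{thm}

Near $O$ we have $X\ell=\varepsilon\ell$, so $O$ is a repeller. Let $R$ be a closed tubular neighborhood of $O$, contained in the interior of $\{\psi\chi=1\}$, such that $X$ points outwards along $\partial R$. Put
$$P=Z\setminus\intr R,\qquad \Lambda=\bigcap_{\tau\ge0}\varphi_\tau(P).$$
Backward orbits of points near $R$ stay in the region where the flow preserves $E^u$. By \eqref{e:rates}, two continuous complements of $T\NN$ which are invariant along a backward orbit coincide along it. So $E^{uu}=E^u$ near $R$; in other words, $\FF_0$ is given there by $d\ell=d\theta=0$. It follows that $\FF_0$ is $C^\infty$ on $Z\setminus\Lambda=\bigcup_\tau\varphi_\tau(R)$. This open set is the set of points whose backward orbits tend to $O$, so it is saturated for $\FF_0$.

The flow identifies $Z\setminus(\Lambda\cup O)$ with $\partial R\times\R$. Let $\vartheta$ be the second coordinate. The form $d\vartheta$ is invariant under the flow, and $\vartheta\to+\infty$ along every sequence converging to $\Lambda$.

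\subsection{The Proof of Proposition \ref{p:main}}

Take a point of $\intr R\setminus O$ in the torus $\{\theta=0\}$, and a ball $\Delta$ around it in this torus, so small that no orbit meets $\Delta$ twice. Identify $\Delta$ with $\{|y|<3\}$ by affine coordinates $y=(x,s)$ such that $\partial_x$ spans $E^u$ and $\partial_s$ is tangent to $\NN$. For a large constant $\tau_0$, the map $(y,\tau)\mapsto\varphi_{\tau+\tau_0}(y)$ identifies $\Delta\times\R$ with an open subset of $Z\setminus(\Lambda\cup O)$ and sends $\Delta\times[0,\infty)$ into $\intr P$. In these coordinates $X=\partial_\tau$, the foliation $\NN$ is given by $dx=0$, and $\FF_0$ is given by $ds=d\tau=0$. We shall insert $\GG$ in this open set after stretching the coordinate $t$.

Write the tangent planes of $\GG$ as graphs $ds=\mathsf a\,dx$, $dt=\mathsf b\,dx$. The matrices $\mathsf a$ and $\mathsf b$ vanish on $T_0$. So there is a smooth increasing function $m\ge1$ with $|\mathsf a|+|\mathsf b|\le m(t)$. Put $\delta=\alpha-\varepsilon$. Choose a diffeomorphism $g$ of $\R$ which is the identity for $t\le0$ and satisfies
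$$e^{-\delta g(t)}=\int_t^\infty\frac{e^{-r}}{m(r)}\,dr$$
for large $t$. Both $e^{-\delta g}$ and $\delta g'e^{-\delta g}$ are then at most $e^{-t}/m(t)$. The change of coordinate $\tau=g(t)$ leaves $\mathsf a$ unchanged and multiplies $\mathsf b$ by $g'$. Keeping the same letters for the new matrices, we obtain
\begin{equation}\label{e:slope}
|\mathsf a|+|\mathsf b|=o(e^{\delta\tau})\quad\text{as }\tau\to+\infty,\text{ uniformly in }y.
\end{equation}

The set $B=\{|y|\le2\}\times[0,\infty)$ is closed in $Z\setminus\Lambda$. Replace $\FF_0$ on $B$ by the stretched copy of $\GG$. This gives a $C^\infty$ foliation of $Z\setminus\Lambda$. Let $\FF$ be the partition of $Z$ formed by its leaves and by the leaves of $\FF_0$ in $\Lambda$, and let $\xi$ be its field of tangent planes, which is transverse to $\NN$. The confined leaves of $\GG$ are closed submanifolds of $Z\setminus\Lambda$ and are leaves of $\FF$. It remains to prove that $\FF$ is a $C^{1,0}$ foliation at the points of $\Lambda$.

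\begin{lemma}\label{l:continuous}
The plane field $\xi$ is continuous on $Z$.
\end{lemma}

\begin{proof}
Outside $B$ we have $\xi=E^{uu}$. At $(y,\tau)\in B$ a vector of $\xi$ has the form $v=e+e'$, where $e\in E^{uu}$ is a combination of the $\partial_{x_i}$ and $e'=\mathsf a(e)\partial_s+\mathsf b(e)\partial_\tau\in T\NN$. Let $|e|_0$ be the euclidean norm of $e$ in the coordinates $x$. By \eqref{e:rates}, in the metric of $Z$,
\begin{equation}\label{e:norms}
|e|,\,|v|\ge ce^{\alpha\tau}|e|_0,\qquad |e'|\le Ce^{\varepsilon\tau}(|\mathsf a|+|\mathsf b|)\,|e|_0.
\end{equation}
By \eqref{e:slope}, the angle between $\xi$ and $E^{uu}$ tends to zero as $\tau\to+\infty$. Along any sequence in $B$ which converges to $\Lambda$ we have $\tau\to+\infty$. The lemma follows from the continuity of $E^{uu}$.
\end{proof}

\begin{lemma}\label{l:complete}
No $C^1$ curve tangent to $\xi$ meets both $\Lambda$ and $Z\setminus\Lambda$.
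\end{lemma}

\begin{proof}
Otherwise $\vartheta$ would be unbounded on a curve of finite length tangent to $\xi$ in $P\setminus\Lambda$. So it suffices to show that $|d\vartheta(v)|\le C|v|$ for all $v\in\xi$ over $P\setminus\Lambda$. Outside $B$ the vector $v$ lies in $E^{uu}$. We flow it back to the compact set $\partial R$; this preserves $d\vartheta(v)$ and multiplies $|v|$ by at most a constant. On $B$ the function $\vartheta-\tau$ depends only on $y$, so
$$|d\vartheta(v)|\le C(1+|\mathsf a|+|\mathsf b|)\,|e|_0\le C|v|$$
by \eqref{e:slope} and \eqref{e:norms}.
\end{proof}

Near a point of $\Lambda$ choose smooth coordinates $(x,z)\in\R^n\times\R^q$ in which $\NN$ is given by $dx=0$. Then $\xi$ is given by $dz=H(x,z)\,dx$ with $H$ continuous. Lifting a segment of the $x$-space to a curve tangent to $\xi$ amounts to solving an ordinary differential equation with continuous coefficients. Its solutions are unique. Indeed, by Lemma~\ref{l:complete} a solution stays either in $Z\setminus\Lambda$, where $\xi$ is smooth, or in $\Lambda$, where Theorem~\ref{t:HPS} applies. Uniqueness implies continuous dependence on the data.

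For $x$ and $z$ small, let $(x,\zeta(x,z))$ be the endpoint of the lift of $[0,x]$ starting at $(0,z)$. The map $(x,z)\mapsto(x,\zeta(x,z))$ is continuous and injective, hence an open embedding. For fixed $z$ it parametrizes an open piece of a leaf, and $\partial_x\zeta=H(x,\zeta)$ is continuous. So it is a $C^{1,0}$ foliated chart for $\FF$. This proves Proposition~\ref{p:main}. \qed

\smallskip
We record that $\FF$ has $C^\infty$ leaves, is $C^\infty$ outside $\Lambda$, and equals $\FF_0$ near $R$.

\subsection{Proof of Theorem \ref{t:main}}
Apply Proposition~\ref{p:main} to the foliation given by Proposition~\ref{p:general}. \qed

\subsection{Proof of Theorem \ref{t:R4}}\label{ss:R4}

Let $n=4$ and $q=2$. M.~Freedman and L.~Taylor \cite{FT} constructed a smoothing $\mathbf U$ of $\R^4$ in which every smoothing of $\R^4$ embeds as an open subset. By Stallings' theorem \cite{Stallings}, a contractible open manifold of dimension at least $5$ which is simply connected at infinity is diffeomorphic to euclidean space. So $\mathbf U\times\R\cong\R^5$. Propositions~\ref{p:hyper} and~\ref{p:main} give a foliation $\FF$ of $Z$ in which every smoothing of $\R^4$ is a proper leaf contained in $\intr P$. We shall transplant $(P,\FF)$ into $M$.

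For this purpose we take in \S\ref{ss:flow}
$$f(z)=z^5-z^4-z^3+z^2-1=z^3(z^2-z-1)+(z^2-1).$$
For $z=e^{i\phi}$ we have $|z^2-z-1|^2=1+4\sin^2\phi>|z^2-1|^2$. By Rouch\'e's theorem $f$ has four roots in the open unit disk. The fifth lies in $(1,\infty)$ because $f(1)=-1$, and the product of the roots is $1$. The next lemma is the construction of \cite{CS} for this polynomial.

\begin{lemma}\label{l:knot}
The manifold $P$ has the integral homology of a circle and embeds in $\R^6$.
\end{lemma}

\begin{proof}
We first show that $\bigwedge^kA-I$ is invertible over $\Z$ for $1\le k\le4$. It suffices to show that, over the algebraic closure of any finite field, no $k$ of the five roots of $f$ have product $1$. Since the product of all five is $1$, we need only consider $k=1$ and $k=2$. In both cases $f$ would have a root in common with $f^*(z)=z^5f(1/z)$. This is impossible, because $f(0)=-1$ and
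$$f+f^*=-z(z^3+1),\qquad f=(z^3+1)(z^2-z-1)+z.$$

The manifold $P$ fibers over the circle, and the fiber is $\T^5$ minus an open ball. The reduced homology of the fiber is $\bigwedge^k\Z^5$ in degrees $1\le k\le4$ and vanishes in the other degrees. By the Wang sequence $P$ is a homology circle. Glue $D^2\times S^4$ to $\partial P=S^1\times S^4$. The result is a homology sphere with fundamental group $\operatorname{coker}(A-I)=0$. The complement of a point in it contains $P$ and is diffeomorphic to $\R^6$ by Stallings' theorem.
\end{proof}

We need the following special case of the relative existence theorem for foliations.

\begin{thm}[Thurston \cite{Thurston}; see {\cite[Section 1.1]{Meigniez}}]\label{t:Thurston}
Let $W$ be a compact manifold and $F:W\to\R^2$ a smooth map. Suppose that there is an $\R^2$-valued $1$-form of rank two on $W$ which equals $dF$ near $\partial W$. Then $W$ has a $C^\infty$ codimension two foliation which is defined by $F$ near $\partial W$.
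\end{thm}

Let $D\subset M$ be a closed ball in a foliated chart of the given foliation, which is defined there by a linear projection $\pi:D\to\R^2=\C$. Embed $P$ in $\intr D$. Near $\partial P$ the foliation $\FF$ is defined by the submersion $F=\exp(\ell+2\pi i\theta)$. Extend $\ell$ from a neighborhood of $\partial P$ to a function $\tilde\ell$ on $P$, and extend $d\ell$ to a $1$-form $\beta$ on $P$ which is positive on $E^s$. The form
$$\omega=\exp(\tilde\ell+2\pi i\theta)\,(\beta+2\pi i\,d\theta)$$
has rank two on $P$ and equals $dF$ near $\partial P$.

In the coordinates of $D$, the form $\omega$ is a map from $P$ to the space of linear surjections $\R^6\to\R^2$, which is $3$-connected. By Lemma~\ref{l:knot}, $H^k(P;G)=0$ for $k\ge2$ and every abelian group $G$, so this map is null-homotopic. Hence $\omega$ extends to a form of rank two on $D$ which equals $dF$ near $\partial P$ and $d\pi$ near $\partial D$. Extend $F$ to any smooth map on $W=D\setminus\intr P$ equal to $\pi$ near $\partial D$, and apply Theorem~\ref{t:Thurston}. The resulting foliation of $W$ fits together with $\FF|_P$ and with the given foliation of $M\setminus\intr D$. This proves Theorem~\ref{t:R4}. \qed

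\subsection{Proof of Theorem \ref{t:Y}}

We realize each end of $L$ separately and then splice the ends to a compact core. The first step uses a special case of Siebenmann's open collar theorem.

\begin{thm}[Siebenmann \cite{Siebenmann}]\label{t:collar}
Let $W$ be a simply connected smooth manifold of dimension at least $5$ with compact boundary and one end. If $W$ is simply connected at infinity and $\partial W\hookrightarrow W$ is a homotopy equivalence, then $W\cong\partial W\times[0,\infty)$.
\end{thm}

\begin{lemma}\label{l:ends}
Let $L$ be as in Theorem~\ref{t:Y}. Each end of $L$ is diffeomorphic to the end of a one-ended open $4$-manifold $N$ such that $N\times\R$ embeds in $\R^5$.
\end{lemma}

\begin{proof}
The end has a neighborhood homeomorphic to the product of a closed orientable $3$-manifold with $\R$. This neighborhood is spin, because Stiefel--Whitney classes are topological invariants. Inside it choose a connected closed neighborhood of the end with smooth compact boundary. Every closed spin $3$-manifold bounds a compact spin $4$-manifold, so we can cap off this boundary. We get a one-ended spin manifold whose end is topologically collared, and whose fundamental group is therefore finitely generated. Spin surgery on finitely many circles turns it into a simply connected manifold $N$ with the same end.

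The manifold $N$ is homeomorphic to the interior of a compact simply connected manifold $N_0$ with connected boundary. By duality $H_3(N)=0$ and $H_2(N)$ is free of finite rank. In the spin $5$-manifold $N\times\R$, represent a basis of $H_2$ by disjoint embedded spheres. Their normal bundles are trivial. Joining their tubular neighborhoods by tubes, we obtain a boundary connected sum $J$ of copies of $S^2\times D^3$ (a ball if $H_2=0$) whose inclusion in $N\times\R$ is a homotopy equivalence.

Let $W=(N\times\R)\setminus\intr J$. It is simply connected by general position, $\partial W$ is simply connected, and $H_*(W,\partial W)=0$ by excision. The end of $W$ is topologically collared by the double of $N_0$, which is connected and simply connected. By Theorem~\ref{t:collar}, $N\times\R\cong\intr J$, and $J$ embeds in $\R^5$.
\end{proof}

The splicing relies on the familiar device of removing a saddle by means of an extra circle factor. Consider the box $[-1,1]\times D^2$, with coordinates $(u,z)$ and vector field $\partial_u$. Let $\tilde B$ be its double cover branched along the circle $\{u=0,\ |z|=\frac12\}$. It is obtained by cutting two copies of the box along the disk $\{u=0,\ |z|\le\frac12\}$ and regluing them crosswise. Near the branch circle we use the coordinates $(\lambda,\phi)$, where $\lambda^2=u+i(|z|-\frac12)$ and $\phi=\arg z$. There the lift of $\partial_u$ is a positive multiple of the smooth saddle field $\dot\lambda=\bar\lambda$. Rescale the lift so that it equals this saddle field near $\lambda=0$, and add $\rho(|\lambda|)\partial_\phi$, where $\rho$ is a bump function with $\rho(0)=1$. We get a smooth nonsingular vector field on $\tilde B$ which equals the lift of $\partial_u$ outside a thin neighborhood of the branch circle. Each of the two orbits over $\{z=0\}$ enters through one copy of the box and leaves through the other.

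Let $Y$ be a closed $3$-manifold. Suppose that a foliated $6$-manifold contains two disjoint smooth copies of $Y\times[-1,1]\times D^2$, foliated by the sets $\{z=\mathrm{const}\}$. To \emph{splice} them is to replace their union by $Y\times\tilde B$, foliated by the products of $Y$ with the orbits. The two central plaques are cut along $Y\times\{0\}$ and reconnected crosswise.

By Lemma~\ref{l:ends} we can write $L=K\cup L_1\cup\dots\cup L_k$, where $K$ is a compact connected smooth submanifold, the $L_i$ are disjoint closed neighborhoods of the ends, $Y_i=K\cap L_i=\partial L_i$, and $L_i$ is also a neighborhood of the end of a manifold $N_i$ as in that lemma. By Propositions~\ref{p:hyper} and~\ref{p:main}, $N_i$ is a proper leaf in a copy $Z_i$ of $Z$, and near this leaf the foliation is defined by a smooth submersion. Hence $Y_i$ has a foliated neighborhood $Y_i\times[-1,1]\times D^2$ in $Z_i$ which meets $N_i$ only in the central plaque.

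Let $DK$ be the double of $K$, and foliate $DK\times\T^2$ as a product. In a fixed leaf, the manifolds $Y_i\subset DK$ have disjoint foliated neighborhoods of the same kind. Choose the coordinates $u$ so that $K$ lies on the side $u\le0$ and $L_i$ on the side $u\ge0$, and splice the two neighborhoods of $Y_i$ for every $i$. The result is a closed $6$-manifold with a $C^{1,0}$ foliation, and $K\cup L_1\cup\dots\cup L_k\cong L$ is a proper leaf. \qed

\section{Final comments}

A manifold satisfying the hypothesis of Theorem~\ref{t:main} is parallelizable. Conversely, every parallelizable open $n$-manifold satisfies it with $q=n+1$, by Whitney's embedding theorem. The proof of Theorem~\ref{t:R4} uses nothing about $\mathbf U$ after its first paragraph. It therefore shows that every orientable open $4$-manifold which embeds properly in $\R^6$ is a leaf in every closed $6$-manifold carrying a smooth codimension two foliation. The given foliation needs to be changed only inside a ball.

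Our foliations have the regularity for which the conjecture of \cite{MS1} is stated. They are $C^\infty$ outside the attractors $\Lambda$, and in particular near the leaves which we have realized. We have not obtained transverse differentiability along $\Lambda$, and we do not know whether every exotic $\R^4$ is a leaf of a $C^1$ or $C^\infty$ foliation of codimension two. Nor do we decide whether a member of $\mathcal Y$ can be a leaf of a $C^{1,0}$ foliation of codimension one. Both transverse directions are used in Section~\ref{s:closed}: one carries the flow, and the other absorbs the volume created by the expansion of the leaves.

In dimension four, splicing disposes of the characteristic classes carried by a compact set, but the method does not reach manifolds such as the infinite connected sum of copies of $\C P^2$. We expect this to be a limitation of the method only.

\begin{conj}
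Every open $4$-manifold is diffeomorphic to a leaf of a codimension two $C^{1,0}$ foliation of a closed manifold.
\end{conj}

\end{document}
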